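\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ps}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\overline X}
\newcommand{\K}{\mathfrak K}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Convergence of Random Walks on Cube Complexes]{A Convergence Criterion for Random Walks on CAT(0) Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a random walk on a group acting on a finite-dimensional CAT(0) cube complex converges in the Roller compactification. The action is arbitrary and no moment is assumed. For an essential action, all admissible walks converge if and only if every orbit of hyperplanes contains a facing triple. The criterion remains valid as long as no infinite family of hyperplanes is pairwise transverse. We also prove convergence at an exponential rate in many infinite-dimensional complexes, among them all the locally finite ones, when every half-space has three pairwise disjoint translates.
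\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a countable group, and let $Z_n=g_1\cdots g_n$ be a product of independent elements with a common law $\mu$. We take $\mu$ to be \emph{admissible}, so that its support generates $\G$ as a semigroup. When $\G$ acts on a space $X$ with a base point $o$, one of the first questions about the sequence $(Z_no)$ is whether it has a limit in a compactification of $X$.

For nonelementary actions on negatively curved spaces the answer is yes, however heavy the tails of $\mu$ may be. This was proved by Cartwright and Soardi for locally finite trees \cite{CaSo}, by Kaimanovich for hyperbolic groups \cite{Kai00}, and by Maher and Tiozzo for separable hyperbolic spaces \cite{MT}. Gou\"ezel added exponential estimates \cite{Gou}, and there are analogues in the presence of contracting isometries \cite{LB,Choi}. Actions with a fixed point at infinity behave differently. On trees they were studied by Cartwright, Kaimanovich and Woess \cite{CKW} and by Brofferio \cite{Bro}, under moment hypotheses.

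Here $X$ is a CAT(0) cube complex, $\Xb$ is its Roller compactification and $\partial X=\Xb\setminus X$. Fern\'os, L\'ecureux and Math\'eus \cite[Theorem 1.1]{FLM} proved that $Z_no$ converges almost surely to a point of $\partial X$, provided that $X$ is finite-dimensional and that the action is essential, nonelementary, and preserves each irreducible factor. Their later paper \cite{FLM2} relates this to the contact graph, and also deals with actions which permute the factors. Bader and Taller \cite{BT} obtained uniqueness of the stationary measure for minimal actions on a class of compact median algebras. In arbitrary dimension, arguments of Kaimanovich \cite{Kai91} and Stankov \cite{Sta} give convergence when $\mu$ has a finite first moment and the chains induced on the orbits of hyperplanes are transient.

Our first result replaces the hypotheses of \cite{FLM} by a necessary and sufficient condition. Three hyperplanes form a \emph{facing triple} if they bound three pairwise disjoint half-spaces.

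\begin{theorem}\label{thm:main}
Let $X$ be a CAT(0) cube complex with no infinite family of pairwise transverse hyperplanes, for instance a finite-dimensional one. Let $\G$ act essentially on $X$, and let $o\in X$. The following are equivalent:
\begin{enumerate}[(i)]
\item Every $\G$-orbit of hyperplanes contains a facing triple.
\item For every admissible $\mu$, almost surely $Z_no$ converges to a point of $\partial X$.
\item For some symmetric admissible $\mu$, the sequence $Z_no$ converges in $\Xb$ with positive probability.
\end{enumerate}
\end{theorem}

Condition (i) allows fixed points at infinity, and even amenable groups. One may go further and ask about a given action, essential or not, and a given measure. Say that the walk \emph{settles} on a hyperplane $\hat h$ if $Z_no$ stays on one side of $\hat h$ from some time on. Convergence in $\Xb$ means settling on every hyperplane, and there is nothing to check unless $\hat h$ separates two points of $\G o$. The next theorem therefore decides every case.

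\begin{theorem}\label{thm:criterion}
Let $\G$ act on a CAT(0) cube complex $X$, let $o\in X$, and let $\mu$ be admissible. Let $\hat h$ be a hyperplane whose orbit contains no infinite pairwise transverse family.
\begin{enumerate}[(a)]
\item If $\hat h$ is essential and its orbit contains a facing triple, then almost surely the walk settles on $\hat h$.
\item If $\hat h$ is essential and its orbit contains no facing triple, then there are a finite index subgroup $\G_0$ and a nonzero homomorphism $\chi:\G_0\to\Z$ such that $go\in h$ when $\chi(g)$ is large and $go\in h^*$ when $-\chi(g)$ is large. The walk almost surely settles on $\hat h$ if and only if the image under $\chi$ of the walk induced on $\G_0$ tends to $+\infty$ or to $-\infty$.
\item If $\hat h$ is not essential and separates two points of $\G o$, then the walk almost surely settles on $\hat h$ if and only if the Markov chain $(Z_n^{-1}\hat h)$ is transient.
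\end{enumerate}
When the condition in (b) or (c) fails, the walk settles on $\hat h$ with probability zero.
\end{theorem}

The condition in (b) concerns an ordinary random walk on $\Z$. It can be read off from the law of one step, by the law of large numbers or by Erickson's test \cite{Eri}.

When half-spaces can be moved off themselves, much less is needed from $X$, and the conclusion becomes quantitative.

\begin{theorem}\label{thm:exp}
Let $X$ be a CAT(0) cube complex of any dimension, containing a finite set of hyperplanes such that no hyperplane is transverse to all of them. Let $\G$ act on $X$ so that every half-space has three pairwise disjoint translates, and let $\mu$ be admissible. Then there is a random point $\eta\in\partial X$ such that, for every $x\in\Xb$, almost surely $Z_nx\to\eta$. Moreover there are $C>0$ and $\rho<1$ such that
$$\Ps\big(\hat h\text{ separates }Z_nx\text{ from }\eta\text{ for some }n\geq N\big)\leq C\rho^N$$
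for every hyperplane $\hat h$, every $x\in\Xb$ and every $N$. The law of $\eta$ is the only stationary probability measure on $\Xb$.
\end{theorem}

The assumption on $X$ holds as soon as $X$ has one maximal cube. In particular it holds for every locally finite complex. Theorem \ref{thm:exp} applies to all essential nonelementary actions in finite dimension (Corollary \ref{cor:FLM}), so it also contains the theorem of \cite{FLM}.

The most optimistic statement would be that these results hold for all CAT(0) cube complexes. This is false, and Theorem \ref{thm:main} already fails for locally finite ones.

\begin{theorem}\label{thm:examples}
The wreath product $F_2\wr\Z$ has an admissible measure, with finite moments of all orders less than $1$, for which $Z_no$ almost surely diverges in the Roller compactification in each of the following essential actions:
\begin{enumerate}[(1)]
\item an action in which every half-space has three pairwise disjoint translates;
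\item an action on a locally finite complex in which every orbit of hyperplanes contains a facing triple.
\end{enumerate}
\end{theorem}

Our proofs do not use the Poisson boundary. For Theorem \ref{thm:exp} we put a norm on functions on hyperplanes, modelled on the James tree space \cite{Jam}, and we show by an averaging argument in the spirit of Powers \cite{Pow} that the Markov operator has a spectral gap. For Theorem \ref{thm:criterion} we sort the orbits of hyperplanes into four types. This step draws on the flipping arguments of Caprace and Sageev \cite{CS}, on Hagen's work on the simplicial boundary \cite{Hag}, and on the transfer character in Caprace's appendix to \cite{CFI}. One of the types leads to a tree with a fixed end. As we need that case without moments or local finiteness, we treat it in full in \S\ref{sec:tree}. The clusters used there play a role similar to Gou\"ezel's pivotal times \cite{Gou}.

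\section{Preliminaries on Random Walks}

Throughout, $\G$ is countable, $\mu$ is admissible, and $\mu^n$ is the law of $Z_n$. We use three classical facts about a random walk $(S_n)$ on $\Z$ whose step is not constant \cite{Spi}. Almost surely $S_n\to+\infty$, or almost surely $S_n\to-\infty$, or almost surely $S_n$ \emph{oscillates}, meaning that $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$. A symmetric walk oscillates. Finally, $\sup_y\Ps(S_n=y)\to0$.

\subsection{Finite Index Subgroups}

Let $\G_0<\G$ have finite index. The successive positions of $(Z_n)$ in $\G_0$ form an admissible random walk $(Z'_j)$ on $\G_0$, called the \emph{induced walk}. Reversing excursions shows that it is symmetric when $\mu$ is.

\begin{lemma}\label{lem:induced}
There is a finite set $F\subset\G$ with the following property. For every $A\subset\G$, almost surely, if $Z_n\in A$ infinitely often, then for some $s\in F$ we have $Z'_js\in A$ infinitely often.
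\end{lemma}

\begin{proof}
Let $F$ be a set of representatives of the cosets $\G_0s$, and choose $i(s)$ with $\mu^{i(s)}(s^{-1})>0$. If $Z_n\in A$ infinitely often, then for some $s\in F$ we have $Z_n\in A\cap\G_0s$ infinitely often. By L\'evy's conditional Borel--Cantelli lemma, infinitely many of these $n$ satisfy $Z_{n+i(s)}=Z_ns^{-1}$. This element lies in $\G_0$.
\end{proof}

\subsection{Subsampling}\label{sec:subsample}

For $1/2\leq\lambda<1$ put
$$\mu_\lambda=(1-\lambda)\sum_{j\geq1}\lambda^{j-1}\mu^j .$$
This is the law of $Z_N$ for an independent geometric time $N$. Keeping each time independently with probability $1-\lambda$ turns the $\mu$-walk into a $\mu_\lambda$-walk, and almost surely keeps infinitely many elements of any given infinite set of times. Hence, if the $\mu_\lambda$-walk almost surely enters a set only finitely often from its complement, so does the $\mu$-walk.

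We have $\mu^i*\mu_\lambda*\mu^j\leq\lambda^{-i-j}\mu_\lambda$. So for $u,u'\in\G$ there is $c(u,u')>0$, \emph{independent of $\lambda$}, such that
\begin{equation}\label{eq:quasi}
\mu_\lambda(ugu')\geq c(u,u')\,\mu_\lambda(g)\qquad\text{for all }g\in\G.
\end{equation}

\section{Basic Facts about CAT(0) Cube Complexes}

We refer to \cite{CS,FLM} for background.

\begin{convention}
Complexes are countable and are not reduced to a point. They are identified with their vertex sets and carry the combinatorial distance. Groups act by automorphisms, possibly with inversions.
\end{convention}

\subsection{Half-Spaces}

A hyperplane $\hat h$ has two \emph{sides}, the complementary half-spaces $h$ and $h^*$. Two half-spaces, or their hyperplanes, are \emph{transverse} if each side of one meets each side of the other. Otherwise a side of one is contained in a side of the other. A finite family of pairwise transverse hyperplanes is dual to a cube, and the family dual to a maximal cube cannot be enlarged.

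The Roller compactification $\Xb$ is the closure of $X$ in the product, over all hyperplanes, of the sets $\{h,h^*\}$. Half-spaces extend to clopen subsets of $\Xb$, with the same inclusions. The hyperplanes of a facing triple cannot all separate the same two points of $\Xb$.

Two vertices are separated by finitely many hyperplanes. We will often use this in the following form.
\begin{equation}\label{eq:finite}
\parbox{0.82\textwidth}{Given a half-space $k$ and a vertex $x$, only finitely many half-spaces contain $k$ and miss $x$, and only finitely many lie in $k$ and contain $x$.}
\end{equation}

\subsection{Essential Hyperplanes}

A hyperplane is \emph{essential} if each of its sides contains points of $\G o$ arbitrarily far from the other side. The action is \emph{essential} if every hyperplane is.

\begin{lemma}\label{lem:skewer}
If $th\subsetneq h$ for some $t\in\G$, then $t^no\in h$ and $t^{-n}o\in h^*$ for large $n$, and $\hat h$ is essential.
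\end{lemma}

\begin{proof}
The half-spaces $t^{-n}h$ increase strictly, so by \eqref{eq:finite} they contain $o$ for $n\geq n_0$. Then $t^{n_0+j}o$ lies in $t^jh$, at distance at least $j$ from $h^*$. The same argument applies to $t^{-1}$ and $h^*$.
\end{proof}

\begin{lemma}\label{lem:many}
If $h$ and $h^*$ each have three pairwise disjoint translates, then $h$ contains arbitrarily many pairwise disjoint translates of itself.
\end{lemma}

\begin{proof}
By assumption $h^*$ contains two disjoint translates of $h$, and $h$ contains two disjoint translates of $h^*$. So $h$ contains four pairwise disjoint translates of $h$, and we iterate.
\end{proof}

\subsection{Settling on a Hyperplane}

We have $Z_no\in h$ if and only if $o\in Z_n^{-1}h$, and $(Z_n^{-1}h)$ is an irreducible Markov chain on $\G h$. It is transient if and only if $(Z_n^{-1}\hat h)$ is.

\begin{lemma}\label{lem:recurrent}
Suppose that $\hat h$ separates two points of $\G o$. If $(Z_n^{-1}\hat h)$ is recurrent, then almost surely the walk does not settle on $\hat h$.
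\end{lemma}

\begin{proof}
Some translate of $h$ contains $o$ and some translate does not. The chain $(Z_n^{-1}h)$ visits both infinitely often.
\end{proof}

\begin{lemma}\label{lem:fi}
Let $(Z'_j)$ be the walk induced on a finite index subgroup. If the chain $((Z'_j)^{-1}\hat h)$ is transient and $(Z'_j)$ almost surely settles on $\hat h$, then so does $(Z_n)$.
\end{lemma}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:induced} and let $s\in F$. By transience, $(Z'_j)^{-1}\hat h$ separates $o$ from $so$ only finitely often. So all the points $Z'_jso$, for $s\in F$, are eventually on the side where $Z'_jo$ settles. Apply Lemma \ref{lem:induced} to $\{g\mid go\in h\}$ and to its complement.
\end{proof}

\begin{lemma}\label{lem:boundary}
If the action is essential and $Z_no$ converges almost surely in $\Xb$, then the limit is almost surely in $\partial X$.
\end{lemma}

\begin{proof}
The law $\nu$ of the limit is stationary. If $\nu(X)>0$, the vertices of maximal mass form a finite set, which is invariant by stationarity. But the orbits in $X$ are unbounded.
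\end{proof}

\section{Exponential Convergence to the Roller Boundary}

Theorem \ref{thm:exp} will follow from the next estimate, which holds in any CAT(0) cube complex.

\begin{proposition}\label{prop:gap}
Let $W$ be a $\G$-invariant set of hyperplanes. Let $k_1,\dots,k_r$ be half-spaces, each having arbitrarily many pairwise disjoint translates, and assume that every hyperplane of $W$ has a side contained in some $k_i$. Then there are $C>0$ and $\rho<1$ such that, for all $\hat h\in W$, $x,y\in\Xb$ and $n\geq0$,
$$\Ps(\hat h\text{ separates }Z_nx\text{ from }Z_ny)\leq C\rho^n .$$
\end{proposition}

Call $A\subset W$ \emph{aligned} if there are two points of $\Xb$ which are separated by every hyperplane of $A$. For $f\in\ell^1(W)$, write $|f|(A)=\sum_{\hat h\in A}|f(\hat h)|$ and
$$\|f\|=\sup\Big(\sum_j|f|(A_j)^2\Big)^{1/2},$$
where the supremum is over finite families of pairwise disjoint aligned sets. This is a $\G$-invariant norm, bounded by the $\ell^1$-norm.

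\begin{lemma}\label{lem:norm}
\begin{enumerate}[(1)]
\item For every $B\subset W$ we have $\|f\one_B\|^2+\|f\one_{W\setminus B}\|^2\leq\|f\|^2$.
\item Let $l_1,\dots,l_N$ be pairwise disjoint half-spaces, and let $f_s$ be supported on hyperplanes having a side contained in $l_s$. Then $\|\sum_sf_s\|^2\leq2\sum_s\|f_s\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subsets of aligned sets are aligned. So from two families $(A_j)$ and $(A'_j)$ we may form the single family consisting of the sets $A_j\cap B$ and $A'_j\setminus B$. This proves (1).

For (2), suppose that all hyperplanes of $A$ separate $x$ from $y$. If $A$ meets the support of $f_s$, then $l_s$ contains $x$ or $y$. This happens for at most two values of $s$, so $|\sum_sf_s|(A)^2\leq2\sum_s|f_s|(A)^2$. Now sum over a disjoint family.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Choose $N$ so large that
$$\rho_0:=(2/N)^{1/2}+(1-r^{-2})^{1/2}<1 .$$
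For each $i$ there are a set $S_i\subset\G$ with $N$ elements and an integer $n_i$ such that the half-spaces $sk_i$, $s\in S_i$, are pairwise disjoint, and $\mu^{n_i}(s^{-1})>0$ for all $s\in S_i$. Indeed, take $d\geq1$ with $\mu^d(e)>0$ and start from $dN$ disjoint translates $sk_i$. For each of them pick $n(s)$ with $\mu^{n(s)}(s^{-1})>0$, and keep $N$ elements whose $n(s)$ are congruent modulo $d$.

Let $P=\sum_g\mu(g)g^{-1}$ and $\sigma_i=\frac1N\sum_{s\in S_i}s$, acting on $\ell^1(W)$. For some $\theta\in(0,1)$ and every $i$, we can write $P^{n_i}=\theta\sigma_i+(1-\theta)Q_i$, where $Q_i$ is an average of elements of $\G$. Both $P$ and $Q_i$ have norm at most $1$.

Let $B_i$ be the set of hyperplanes of $W$ with a side contained in $k_i$, and let $\|f\|=1$. Since the $B_i$ cover $W$, we have $\|f\one_{B_i}\|\geq1/r$ for some $i$. For this $i$, Lemma \ref{lem:norm} gives
$$\|\sigma_if\|\leq\|\sigma_i(f\one_{B_i})\|+\|f\one_{W\setminus B_i}\|\leq(2/N)^{1/2}+(1-r^{-2})^{1/2}=\rho_0 .$$
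With $n_0=\max_in_i$, it follows that $\|P^{n_0}\|\leq1-\theta(1-\rho_0)<1$. Hence $\|P^n\|\leq C\rho^n$ for suitable $C$ and $\rho<1$.

Finally $P^n\one_{\hat h}$ is the law of $Z_n^{-1}\hat h$. The probability to be estimated is the mass it gives to the aligned set of hyperplanes of $W$ separating $x$ from $y$. This is at most $\|P^n\one_{\hat h}\|\leq C\rho^n$.
\end{proof}

\begin{corollary}\label{cor:cross}
In the setting of Proposition \ref{prop:gap}, for $\hat h\in W$ and $x\in\Xb$,
$$\Ps(\hat h\text{ separates }Z_nx\text{ from }Z_{n+1}x\text{ for some }n\geq N)\leq C\rho^N/(1-\rho).$$
In particular the walk almost surely settles on $\hat h$.
\end{corollary}

\begin{proof}
Condition on $g_{n+1}$, apply the proposition with $y=g_{n+1}x$, and sum over $n\geq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $W$ be the set of all hyperplanes, and let the $k_i$ be the sides of the hyperplanes in the given finite set. By Lemma \ref{lem:many}, Proposition \ref{prop:gap} applies. Corollary \ref{cor:cross} shows that $Z_nx$ converges almost surely, with the stated estimate. By Proposition \ref{prop:gap}, the limit almost surely equals $\eta:=\lim Z_no$. It lies in $\partial X$ by Lemmas \ref{lem:many}, \ref{lem:skewer} and \ref{lem:boundary}, and its law is stationary. If $\nu$ is stationary and $\varphi$ is continuous on $\Xb$, then $\int\varphi\,d\nu=\int\EE\,\varphi(Z_nx)\,d\nu(x)$, which tends to $\EE\,\varphi(\eta)$.
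\end{proof}

\section{Orbits of Hyperplanes}\label{sec:orbits}

In this section $\hat h$ is a hyperplane whose orbit $W$ contains no infinite pairwise transverse family. Thus $W$ contains a finite maximal pairwise transverse family. We write $\K$ for the set of sides of the hyperplanes of $W$.

\subsection{A Trichotomy}

For $U\subset\K$, $k\in U$ and $x\in X$, put
$$I_x=\{l\in U\mid x\notin l\},\qquad L(k)=\{l\in U\mid l\subset k\},\qquad I=I_o .$$
Two sets are \emph{commensurate} if their symmetric difference is finite. The sets $I_x$ are commensurate with one another, and $L(k)\setminus I_x$ is finite by \eqref{eq:finite}.

\begin{proposition}\label{prop:types}
After possibly exchanging $h$ and $h^*$, one of the following holds.
\begin{itemize}
\item \emph{General type:} every element of $\K$ has three pairwise disjoint translates.
\item \emph{Shallow type:} for some finite index subgroup $\G_0$ and $U=\G_0h$, the set $I$ is finite.
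\item \emph{Directed type:} for some finite index subgroup $\G_0$, the elements of $U=\G_0h$ pairwise intersect, and every $L(k)$ is infinite and commensurate with $I$.
\end{itemize}
\end{proposition}

We start with the following.

\begin{lemma}\label{lem:unflip}
If $\hat h$ is not of general type, then for some side $k$ of $\hat h$ and some finite index subgroup $\G_1$, the elements of $\G_1k$ pairwise intersect.
\end{lemma}

\begin{proof}
We may assume that both $h$ and $h^*$ have two disjoint translates. Then each $k\in\K$ contains a translate of $k^*$, and therefore a translate of every element of $\K$. So a facing triple in $W$ would make $\hat h$ of general type, and there is none.

We claim that if $a,b,l\in\K$ and $a,b\subset l$, then $a\cap b$ contains an element of $\K$. Suppose not, and choose $s,t\in\G$ with $sl\subset a$ and $tl\subset b$. The half-spaces $l_n=t^nsl$, $n\geq0$, lie in $l$. For $n<n'$ we have $l_n\subset t^na$ and $l_{n'}\subset t^nb$, so neither of $l_n$ and $l_{n'}$ contains the other. They intersect, since otherwise they would give a facing triple together with $l^*$. Their complements both contain $l^*$. So the $l_n$ are pairwise transverse, a contradiction.

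Write $k\approx k'$ if $k\cap k'$ contains an element of $\K$. By the claim, this is an equivalence relation, and it is $\G$-invariant. Every $k\in\K$ is nested with a side of some member of a fixed maximal pairwise transverse family in $W$, so there are finitely many classes. Let $\G_1$ be the stabilizer of the class of $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:types}]
Assume that the type is neither general nor shallow. By Lemma \ref{lem:unflip} we may suppose that the elements of $U=\G_1h$ pairwise intersect, and then $I$ is infinite. Two elements of $I$ are nested or transverse. By Ramsey's theorem and \eqref{eq:finite},
\begin{equation}\label{eq:ramsey}
\parbox{0.82\textwidth}{every infinite sequence of distinct elements of $I$ has a strictly decreasing subsequence.}
\end{equation}
In particular $th\subsetneq h$ for some $t\in\G_1$, so every $L(k)$ is infinite.

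We claim that $L(k)\setminus L(k')$ is finite whenever $k'\subset k$ in $U$. Write $k'=tk$ with $t\in\G_1$, and let $D_j=L(t^{-j-1}k)\setminus L(t^{-j}k)$ for $j\geq0$. These sets are pairwise disjoint. Suppose that each of them contains an element $l_j$ of $I$. By \eqref{eq:ramsey} there are $i<j$ with $l_j\subset l_i\subset t^{-i-1}k\subset t^{-j}k$, contradicting $l_j\in D_j$. So some $D_j$ misses $I$, and is therefore finite. The claim follows because $L(k)\setminus L(k')=t^{j+1}D_j$.

Write $k\sim k'$ if $L(k)$ and $L(k')$ are commensurate. This equivalence relation on $U$ is $\G_1$-invariant, and nested elements are equivalent. By \eqref{eq:finite} and \eqref{eq:ramsey}, the set $I$ has finitely many maximal elements $k_1,\dots,k_s$, and $I=\bigcup_iL(k_i)$. Each $L(k)$ meets $I$, so each $k\in U$ is equivalent to some $k_i$.

Let $U_0$ be the class of $h$ and let $\G_0<\G_1$ be its stabilizer. Then $\G_0$ has finite index and $U_0=\G_0h$. For $k\in U_0$ we have $L(k)\subset U_0$. Moreover $I\cap U_0$ is the union of the $L(k_i)$ with $k_i\in U_0$, and so it is commensurate with $L(k)$. Thus $U_0$ has the required properties.
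\end{proof}

\begin{lemma}\label{lem:essential}
In the shallow type $\hat h$ is not essential. In the other two types it is essential.
\end{lemma}

\begin{proof}
In the shallow type, if $g\in\G_0$ and $go\in h^*$, then $g^{-1}h$ is in the finite set $I$. So $d(go,h)=d(o,g^{-1}h)$ is bounded on $\G_0$, and $\G o$ lies within bounded distance of $\G_0o$. In the other types $th\subsetneq h$ for some $t$, and Lemma \ref{lem:skewer} applies.
\end{proof}

\subsection{Heights}

For the rest of the section $\hat h$ is of directed type, with $\G_0$ and $U=\G_0h$ as in Proposition \ref{prop:types}. For commensurate sets let $[A:B]=|A\setminus B|-|B\setminus A|$, so that $[A:B]+[B:B']=[A:B']$. Define
$$\beta(k)=[L(h):L(k)]\quad(k\in U),\qquad \chi(g)=\beta(gh)\quad(g\in\G_0).$$
Then $\beta(h)=0$ and $\beta(gk)=\beta(k)+\chi(g)$, so $\chi$ is a homomorphism. If $k'\subsetneq k$ then $\beta(k')>\beta(k)$. Fix $t\in\G_0$ with $th\subsetneq h$, so that $\chi(t)>0$. For $A\subset U$ we write $A^{>r}=\{k\in A\mid\beta(k)>r\}$.

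\begin{lemma}\label{lem:height}
\begin{enumerate}[(1)]
\item For $x\in X$ and $r\in\Z$, only finitely many $k\in I_x$ satisfy $\beta(k)\leq r$.
\item There is $C\geq0$ such that every $g\in\G_0$ with $h\in gI$ satisfies $\chi(g)\leq C$ and $(gI)^{>C}=L(h)^{>C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All but finitely many elements of $I_x$ are in $L(t^jh)$, where $\beta\geq j\chi(t)$. This gives (1).

For $k\in I$ we have $L(k)\subset I$. Let $E(k)$ be the maximum of $0$ and of the numbers $\beta(l)-\beta(k)$, for $l$ in the finite set $I\setminus L(k)$. Choose $r_0$ with $I^{>r_0}\subset tI$. If $k\in I^{>r_0}$ then $t^{-1}k\in I$. Furthermore every $l\in I\setminus L(k)$ with $\beta(l)\geq\beta(k)$ satisfies $t^{-1}l\in I\setminus L(t^{-1}k)$. Hence $E(k)\leq E(t^{-1}k)$. Iterating, we reach the finite set $I\setminus I^{>r_0}$, so $E$ is bounded.

Let $C$ be an upper bound for both $E$ and $-\beta$ on $I$. If $k=g^{-1}h\in I$, then $\chi(g)=-\beta(k)\leq C$, and $I^{>\beta(k)+C}=L(k)^{>\beta(k)+C}$. Translating by $g$ gives (2).
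\end{proof}

\begin{definition}
The directed type is \emph{focal} if $U$ contains two half-spaces with disjoint complements, and \emph{lineal} otherwise.
\end{definition}

\begin{lemma}\label{lem:lineal}
In the lineal case, for every $x\in X$ we have $gx\in h$ when $\chi(g)$ is large, and $gx\in h^*$ when $-\chi(g)$ is large. The orbit $W$ contains no facing triple.
\end{lemma}

\begin{proof}
Any two elements of $U$ are nested or transverse. Suppose that $\beta$ is not bounded above on $U\setminus I_x$. By Ramsey's theorem, a sequence in this set along which $\beta$ increases strictly has a strictly decreasing subsequence. This contradicts \eqref{eq:finite}. So $\beta$ is bounded above on $U\setminus I_x$, and it is bounded below on $I_x$ by Lemma \ref{lem:height}. The first statement follows, since $gx\in h^*$ means $g^{-1}h\in I_x$, and $\beta(g^{-1}h)=-\chi(g)$.

Take three hyperplanes $\gamma_i\hat h$ in $W$. The three homomorphisms $g\mapsto\chi(\gamma_i^{-1}g\gamma_i)$ are nonzero on the finite index subgroup $\bigcap_i\gamma_i\G_0\gamma_i^{-1}$, so some $g$ lies outside the three kernels. By the first statement with $x=\gamma_i^{-1}o$, each $\gamma_i\hat h$ separates $g^{-n}o$ from $g^no$ for large $n$. So they are not a facing triple.
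\end{proof}

\begin{lemma}\label{lem:focal}
In the focal case $W$ contains a facing triple. Moreover $\G_0$ acts on a countable tree $T$, with a hyperbolic element and exactly one fixed end, and there is $p\in T$ with the following property. Whenever $(\gamma_n)$ is a sequence in $\G_0$ such that $\gamma_np$ converges to an end, $\gamma_no$ is eventually on one side of $\hat h$.
\end{lemma}

\begin{proof}
Let $k_1,k_2\in U$ have disjoint complements. The infinite commensurate sets $L(k_1)$ and $L(k_2)$ share an element $k_3$, and $k_1^*,k_2^*,k_3$ are pairwise disjoint.

The vertices of $T$ are the pairs $(r,(gI)^{>r})$ with $r\in\Z$ and $g\in\G_0$. We join such a vertex to its \emph{parent} $(r+1,(gI)^{>r+1})$. Since the sets $gI=I_{go}$ are commensurate, any two vertices have a common ancestor. So $T$ is a tree, and passing to parents leads to an end $\omega$. The group $\G_0$ acts by $g(r,A)=(r+\chi(g),gA)$ and fixes $\omega$. The element $t$ is hyperbolic. Let $\xi\neq\omega$ be the other end of its axis, and let $p=(0,I^{>0})$. For $r\geq\chi(g)$, the ancestor of $gp$ at level $r$ is $(r,(gI)^{>r})$.

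If $\gamma_np$ converges to an end other than $\omega$, then for each $r$ the set $(\gamma_nI)^{>r}$ is eventually constant, with a value depending only on $r$ and on the end. Taking $r=-1$, we see that whether $h\in\gamma_nI$ is eventually independent of $n$. If $\gamma_np\to\omega$, then eventually $h\notin\gamma_nI$, because by Lemma \ref{lem:height}(2) the vertices $gp$ with $h\in gI$ have a common ancestor. As $h\in gI$ means $go\in h^*$, the stated property holds.

It remains to see that $\G_0$ does not fix $\xi$. Suppose it does, and write $k_i=s_ih$ with $s_i\in\G_0$, for $i=1,2$. Both sequences $s_it^{-n}p$ converge to $\xi$. So for $r<\min(\beta(k_1),\beta(k_2))$ and large $n$ we have $(s_1t^{-n}I)^{>r}=(s_2t^{-n}I)^{>r}$. By Lemma \ref{lem:skewer}, $k_i\in s_it^{-n}I$ for large $n$. Hence $k_1$ and $k_2$ both lie in $s_1t^{-n}I$, that is, $s_1t^{-n}o\in k_1^*\cap k_2^*$. This is a contradiction.
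\end{proof}

\section{Random Walks on Trees with a Fixed End}\label{sec:tree}

The focal type is handled by the following statement, whose proof occupies this section.

\begin{proposition}\label{prop:tree}
Let $\G$ act on a countable tree $T$, with a hyperbolic element and exactly one fixed end $\omega$. For every admissible $\mu$ and every $p\in T$, almost surely $Z_np$ converges to an end.
\end{proposition}

The difficulty is that one long jump may undo many earlier steps. It can only do so if it turns around at exactly the right height, and we will see that after subsampling this is rare.

\subsection{Notation}

Orient $T$ towards $\omega$. Let $T_v$ be the set of descendants of $v$, including $v$. Let $\beta:T\to\Z$ be a height function, increasing by $1$ from a vertex to its parent. Then $\beta(gv)=\beta(v)+\chi(g)$ for a homomorphism $\chi$, and $g$ is hyperbolic exactly when $\chi(g)\neq0$. Let $\delta(u,v)$ be the height of the lowest common ancestor of $u$ and $v$. We have $\delta(gu,gv)=\delta(u,v)+\chi(g)$ and
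\begin{equation}\label{eq:ultra}
\delta(u,v')\leq\max\big(\delta(u,v),\delta(v,v')\big),\ \text{ with equality if }\delta(u,v)\neq\delta(v,v').
\end{equation}

Fix $t$ with $\kappa=\chi(t)>0$, and let $\xi\neq\omega$ be the other end of its axis. Choose $g$ with $g\xi\neq\xi$. The only ends fixed by $gtg^{-1}$ are $g\xi$ and $\omega$. So $a=gtg^{-1}t^{-1}\in\ker\chi$ moves $\xi$, and hence moves a vertex of the axis of $t$. The proposition does not depend on $p$, so we take $p$ to be this vertex, and normalize $\beta(p)=0$. Put
$$m(g)=\delta(p,gp)\geq\max(0,\chi(g)).$$
Then $m(t)=\kappa$, $m(t^{-1})=0$ and $m(a)\geq1$. Finally let
$$S_n=\chi(Z_n),\qquad M_n=\delta(Z_{n-1}p,Z_np)=S_{n-1}+m(g_n).$$

\begin{lemma}\label{lem:dichotomy}
Either $M_n\to-\infty$ almost surely, or $\limsup M_n=+\infty$ almost surely.
\end{lemma}

\begin{proof}
The function $q(j)=\Ps(\limsup M_n=j)$ is summable on $\Z$ and satisfies $q(j)=\sum_g\mu(g)q(j-\chi(g))$. If it attains its maximum at $j$, it does so on the infinite set $j+\chi(\G)$. So $q=0$. The two remaining events are tail events of the increments.
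\end{proof}

If $M_n\to-\infty$, then for each $r$ the vertices $Z_np$ eventually share an ancestor at height $r$, so they converge to an end. \emph{From now on we assume that $\limsup M_n=+\infty$ almost surely}, and we show that $Z_np\to\omega$.

\subsection{Exact Hits Are Rare}

We use the measures $\mu_\lambda$ of \S\ref{sec:subsample}. The first step is an analogue of the divergence in probability of perpetuities \cite{GM}.

\begin{lemma}\label{lem:escape}
For every $r\geq0$ we have $\mu_\lambda(m\leq r)\to0$ as $\lambda\to1$.
\end{lemma}

\begin{proof}
Take any sequence $\lambda_i\to1$ along which $f(v)=\lim_i\mu_{\lambda_i}\{g\mid gp\in T_v\}$ exists for every $v$. It suffices to show that $s=\sup f$ is zero. Since $\mu_\lambda=(1-\lambda)\mu+\lambda\,\mu*\mu_\lambda$, we have $f(v)=\sum_g\mu(g)f(g^{-1}v)$. In particular there is $c_1>0$ such that $f(tv)\geq c_1f(v)$ and $f(av)\geq c_1f(v)$ for all $v$.

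Suppose that $p\notin T_v$, that is, $\delta(p,v)>\beta(v)$. If $\delta(p,v)=0$, then $T_v\subset T_p$ is disjoint from $T_{av}\subset T_{ap}$. If $\delta(p,v)>0$, two applications of \eqref{eq:ultra} give $\delta(v,tv)=\delta(p,tv)=\kappa+\delta(p,v)$. This exceeds $\beta(v)$ and $\beta(tv)$, so $T_v$ is disjoint from $T_{tv}$. In both cases, evaluating $f$ at a common ancestor gives $(1+c_1)f(v)\leq s$.

Now let $v$ be arbitrary. Since $(M_n)$ is not bounded above, almost surely there is a first $n$ with $p\notin T_{Z_n^{-1}v}$. Stopping the bounded martingale $f(Z_n^{-1}v)$ at this time gives $f(v)\leq s/(1+c_1)$. Hence $s=0$.
\end{proof}

Write $\Ps_\lambda$ for the law of the $\mu_\lambda$-walk, for which we keep the notation $Z_n,S_n,M_n$. For $x\in\Z$ let $\tau_x=\inf\{n\geq1\mid M_n\geq x\}$, and put
$$\eps(\lambda)=\sup_{x\in\Z}\Ps_\lambda(\tau_x<\infty,\ M_{\tau_x}=x).$$

\begin{lemma}\label{lem:ties}
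We have $\eps(\lambda)\to0$ as $\lambda\to1$.
\end{lemma}

\begin{proof}
We use the following consequence of \eqref{eq:ultra}:
\begin{equation}\label{eq:shift}
m(ug)=\chi(u)+m(g)\quad\text{whenever }\chi(u)+m(g)>m(u).
\end{equation}
There are two cases, according to the behavior of $(S_n)$ for the original measure $\mu$.

\emph{Suppose that $(S_n)$ is transient.} Fix $n$. Up to an error $1-\lambda^n$ in total variation, $\mu_\lambda$ is the law of $ug$, with $u$ and $g$ independent of laws $\mu^n$ and $\mu_\lambda$. By Lemma \ref{lem:escape}, \eqref{eq:shift} applies with probability tending to $1$. So
$$\limsup_{\lambda\to1}\ \sup_x\mu_\lambda(m=x)\leq\sup_y\mu^n(\chi=y).$$
Letting $n\to\infty$ shows that the left side is $0$. Next, $\sum_{n\geq1}\mu_\lambda^n=(1-\lambda)\sum_{n\geq1}\mu^n$, and $G=\sup_y\sum_{n\geq1}\mu^n(\chi=y)$ is finite by transience. Since $S_{n-1}$ and $m(g_n)$ are independent,
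$$\eps(\lambda)\leq\sup_x\sum_{n\geq1}\Ps_\lambda(M_n=x)\leq\sup_x\mu_\lambda(m=x)+(1-\lambda)G\longrightarrow0 .$$

\emph{Suppose that $(S_n)$ is recurrent.} Fix $K\geq1$. We claim that for $\lambda$ close to $1$,
\begin{equation}\label{eq:hazard}
\mu_\lambda(m=x)\leq\tfrac4K\,\mu_\lambda(m\geq x)\qquad\text{for all }x\in\Z.
\end{equation}
For $1\leq j\leq K$, let $\sigma_j$ be the first time at which the $\mu$-walk has $S_n=j\kappa$. It is almost surely finite. Choose $n_0$ and $x_0$ so that each of the events $\{\sigma_j\leq n_0,\ m(Z_{\sigma_j})\leq x_0\}$ has probability at least $1/2$. Recall that $\mu_\lambda$ is the law of $Z_N$ with $N$ geometric. Given the walk up to time $\sigma_j$ and given $N>\sigma_j$, the element $Z_{\sigma_j}^{-1}Z_N$ again has law $\mu_\lambda$. So \eqref{eq:shift} gives
$$\mu_\lambda(m=x+j\kappa)\geq\tfrac12\lambda^{n_0}\mu_\lambda(m=x)\qquad(x\geq x_0).$$
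Summing over $j$ proves \eqref{eq:hazard} for $x\geq x_0$, once $\lambda^{n_0}\geq1/2$. For $x<x_0$ it follows from Lemma \ref{lem:escape}.

Conditioning on the first $n-1$ steps, \eqref{eq:hazard} gives $\Ps_\lambda(\tau_x=n,\ M_n=x)\leq\frac4K\Ps_\lambda(\tau_x=n)$. Hence $\eps(\lambda)\leq4/K$.
\end{proof}

\subsection{Clusters}

Let $w=\max(\kappa,m(a))$. The next lemma attaches to each jump a slightly higher one, of comparable probability.

\begin{lemma}\label{lem:twin}
There are a map $g\mapsto\tilde g$ from $\G$ to itself and a constant $c\in(0,1)$, both independent of $\lambda$, such that
$$\chi(\tilde g)=\chi(g),\qquad m(g)<m(\tilde g)\leq m(g)+w,$$
and such that, for each set $G_y=\{g\mid m(g)>y\}$,
\begin{equation}\label{eq:twin}
\mu_\lambda|_{G_y}\geq\frac c2\sum_{g\in G_y}\mu_\lambda(g)\,(\one_g+\one_{\tilde g}).
\end{equation}
\end{lemma}

\begin{proof}
If $m(g)>\max(0,\chi(g))$, put $\tilde g=tgt^{-1}$. The values of $\delta$ on consecutive terms of $p,\ tp,\ tgp,\ tgt^{-1}p$ are $\kappa$, $\kappa+m(g)$ and $\kappa+\chi(g)$. So $m(\tilde g)=m(g)+\kappa$ by \eqref{eq:ultra}. If $m(g)=0$, put $\tilde g=ag$. If $m(g)=\chi(g)>0$, put $\tilde g=ga$. In these two cases \eqref{eq:ultra} gives $m(\tilde g)=m(g)+m(a)$.

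By \eqref{eq:quasi} there is $c_0\in(0,1]$, independent of $\lambda$, with $\mu_\lambda(\tilde g)\geq c_0\mu_\lambda(g)$. The map $g\mapsto\tilde g$ is at most three-to-one and sends $G_y$ into itself. Thus \eqref{eq:twin} holds with $c=c_0/2$.
\end{proof}

\begin{definition}
A \emph{cluster of order $0$} is a single vertex. A \emph{cluster of order $d+1$} is a union $A'\cup A''$ of two clusters of order $d$, all of whose vertices have the same height, such that $\delta$ is constant on $A'\times A''$ and strictly smaller on $A'\times A'$ and on $A''\times A''$. A cluster is \emph{narrow} if the values of $\delta(p,\cdot)$ on it differ by at most $w$.
\end{definition}

A cluster $A$ of order $d$ has $2^d$ vertices, and the sets $T_v$, $v\in A$, are pairwise disjoint. Translates of clusters are clusters.

\begin{lemma}\label{lem:split}
Every cluster $A$ is a disjoint union of narrow clusters $A_i$ with $\sum_i|A_i|^{1/2}\leq3|A|^{1/2}$.
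\end{lemma}

\begin{proof}
We argue by induction on the order. Let $A=A'\cup A''$, and let $D$ be the value of $\delta$ on $A'\times A''$. Pick $v\in A'$. By \eqref{eq:ultra}, the function $\delta(p,\cdot)$ is constant on $A'$ if $\delta(p,v)\geq D$, and is constant on $A''$ otherwise. Keep that half and decompose the other one. The resulting sum is at most $4(|A|/2)^{1/2}\leq3|A|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
By Lemma \ref{lem:ties} we can fix $\lambda$ with $3(w+1)\eps(\lambda)\leq c/8$. We work with the $\mu_\lambda$-walk. Fix $N\geq1$. For a finite set $A\subset T$, let $F(A)$ be the expected number of pairs $(n,v)$, with $1\leq n\leq N$ and $v\in A$, such that $Z_{n-1}p\notin T_v$ and $Z_np\in T_v$. We call these pairs \emph{entries}. The function $F$ is additive. For a cluster there is at most one entry at each time, so
$$\Lambda=\sup\big\{F(A)\,|A|^{-1/2}\ \big|\ A\text{ a narrow cluster}\big\}\leq N .$$
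We will show that $\Lambda\leq8/c$.

Let $A$ be narrow, let $x$ be the minimum of $\delta(p,\cdot)$ on $A$, and let $\tau=\tau_x$. For $1\leq n<\tau$ we have $\delta(p,Z_np)<x$. Hence
\begin{equation}\label{eq:before}
\delta(Z_np,v)=\delta(p,v)\qquad(v\in A,\ 0\leq n<\tau).
\end{equation}
In particular there is no entry before time $\tau$. By the Markov property,
\begin{equation}\label{eq:markov}
F(A)\leq1+\EE_\lambda\big[\one_{\tau<\infty}\,F(Z_\tau^{-1}A)\big].
\end{equation}
We split the expectation according to the value of $M_\tau$.

If $M_\tau=x+j$, then $\tau=\tau_{x+j}$. So the event $M_\tau\leq x+w$ has probability at most $(w+1)\eps(\lambda)$. By Lemma \ref{lem:split}, its contribution is at most
$$3(w+1)\eps(\lambda)\,\Lambda|A|^{1/2}\leq\tfrac c8\,\Lambda|A|^{1/2}.$$

For the event $M_\tau>x+w$, condition on the first $n-1$ steps, and suppose that $\tau\geq n$. Put $B=Z_{n-1}^{-1}A$ and $y=x+w-S_{n-1}$. By \eqref{eq:before} we have $\delta(p,\cdot)\leq y$ on $B$, and so $\delta\leq y$ on $B\times B$. The event $\{\tau=n,\ M_n>x+w\}$ becomes $\{g_n\in G_y\}$. For $g\in G_y$ and $v\in B$, \eqref{eq:ultra} gives
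$$\delta(p,g^{-1}v)=m(g)-\chi(g),\qquad\delta(p,\tilde g^{-1}v)=m(\tilde g)-\chi(g).$$
So $g^{-1}B$ is narrow, and $F(g^{-1}B)\leq\Lambda|A|^{1/2}$. Since the two values above differ, $\delta$ equals $m(\tilde g)-\chi(g)$ on $g^{-1}B\times\tilde g^{-1}B$. Within each of these two sets, $\delta$ is at most $y-\chi(g)$, which is smaller. Their union is therefore a narrow cluster with $2|A|$ vertices, and
$$F(g^{-1}B)+F(\tilde g^{-1}B)\leq\sqrt2\,\Lambda|A|^{1/2}.$$
The right side of \eqref{eq:twin} has mass $c\,\mu_\lambda(G_y)$. We use the last bound on this part of $\mu_\lambda|_{G_y}$, and the previous bound on the remainder. This gives
$$\sum_{g\in G_y}\mu_\lambda(g)F(g^{-1}B)\leq\mu_\lambda(G_y)\Big(1-c+\frac c{\sqrt2}\Big)\Lambda|A|^{1/2}.$$
Summing over $n$, the event $M_\tau>x+w$ contributes at most $(1-c/4)\Lambda|A|^{1/2}$.

Thus \eqref{eq:markov} yields $\Lambda\leq1+(1-c/8)\Lambda$, so $\Lambda\leq8/c$. This bound does not depend on $N$, and single vertices are narrow clusters. So the $\mu_\lambda$-walk almost surely enters each $T_v$ finitely often. By \S\ref{sec:subsample} the same holds for the $\mu$-walk. It cannot end up inside $T_v$, because $\limsup M_n=+\infty$. Hence it leaves every $T_v$ for good, which means that $Z_np\to\omega$.
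\end{proof}

\section{The Convergence Criterion}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Apply Proposition \ref{prop:types}. By Lemmas \ref{lem:essential}, \ref{lem:lineal} and \ref{lem:focal}, we are in case (a) when the type is general or focal, in case (b) when it is lineal, and in case (c) when it is shallow. Whenever $\G_0$ is defined, $(Z'_j)$ denotes the walk induced on it.

In the general type, let the $k_i$ be the sides of a maximal pairwise transverse family in $W=\G\hat h$. Lemma \ref{lem:many} and Corollary \ref{cor:cross} show that the walk settles.

In the focal type, Proposition \ref{prop:tree} and Lemma \ref{lem:focal} show that $(Z'_j)$ settles on $\hat h$. By Lemma \ref{lem:skewer}, $\hat h$ separates two points of $\G_0o$. So $((Z'_j)^{-1}\hat h)$ is transient by Lemma \ref{lem:recurrent}, and Lemma \ref{lem:fi} completes the proof of (a).

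In the lineal type, Lemma \ref{lem:lineal} provides $\chi$, whose sign we change if $h$ and $h^*$ were exchanged. If $\chi(Z'_j)$ tends to $+\infty$ or to $-\infty$, then $(Z'_j)$ settles, and we conclude as in the focal type. Otherwise $\chi(Z'_j)$ oscillates, and $Z'_jo$ visits both sides of $\hat h$ infinitely often. This proves (b).

In the shallow type, if $(Z_n^{-1}\hat h)$ is recurrent we apply Lemma \ref{lem:recurrent}. If it is transient, then so is its subsequence $((Z'_j)^{-1}\hat h)$. Then $(Z'_j)^{-1}h$ eventually avoids the finite set $I$, so $Z'_jo\in h$ for large $j$. Lemma \ref{lem:fi} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are countably many hyperplanes, so (i) implies (ii) by Theorem \ref{thm:criterion}(a) and Lemma \ref{lem:boundary}. Clearly (ii) implies (iii). If (i) fails, some hyperplane falls under Theorem \ref{thm:criterion}(b). For symmetric $\mu$ the walk $\chi(Z'_j)$ is symmetric, so it oscillates, and (iii) fails.
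\end{proof}

Recall that an action is \emph{nonelementary} if it has no finite orbit in the CAT(0) space $X$ or in its visual boundary.

\begin{corollary}\label{cor:FLM}
The conclusions of Theorem \ref{thm:exp} hold for every essential nonelementary action on a finite-dimensional CAT(0) cube complex.
\end{corollary}

\begin{proof}
The Flipping Lemma of Caprace and Sageev \cite{CS} states that, for such an action, every half-space is disjoint from one of its translates. It also applies to finite index subgroups, whose actions are again essential and nonelementary. By Lemma \ref{lem:unflip}, every hyperplane is then of general type. Moreover $X$ has a maximal cube.
\end{proof}

\section{Two Infinite-Dimensional Examples}

This section proves Theorem \ref{thm:examples}. We describe complexes by their $1$-skeleta, which are exactly the median graphs \cite{Che}. The second complex is a case of the constructions for wreath products in \cite{CSV,Gen}; we include the short verification.

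Let $F_2=\langle s,s'\rangle$, let $\Phi$ be the group of finitely supported maps $\Z\to F_2$, and let $\G=\Phi\rtimes\Z$. It acts on $\Phi$ by $(\psi,n)\varphi=\psi\cdot\varphi(\cdot-n)$.

\subsection{The Complexes}

Let $Y$ be the graph on $\Phi$ in which an edge multiplies one value $\varphi(y)$ on the right by $s^{\pm1}$ or $s'^{\pm1}$. It is a restricted product of copies of the Cayley tree of $F_2$, so it is median. Every half-space comes from one of these trees, and has three pairwise disjoint translates under the corresponding copy of $F_2$. The action is essential by Lemmas \ref{lem:many} and \ref{lem:skewer}.

Let $T_+$ be the tree with vertices $(j,\varphi|_{(j,\infty)})$, for $j\in\Z$ and $\varphi\in\Phi$, where the parent of this vertex is $(j+1,\varphi|_{(j+1,\infty)})$. Define $T_-$ symmetrically, with vertices $(i,\varphi|_{(-\infty,i)})$. The group $\G$ acts transitively on the edges of each of these trees, and the shift is hyperbolic. Let $X$ be the subgraph of $T_-\times T_+\times Y$ induced on the points
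$$\big((i,\varphi|_{(-\infty,i)}),\ (j,\varphi|_{(j,\infty)}),\ \varphi\big),\qquad i\leq j,\ \varphi\in\Phi .$$
We denote such a point by $(i,j,\varphi)$. An edge of $X$ changes $i$ or $j$ by one, or changes $\varphi(y)$ by a generator for some $y\in[i,j]$. So $X$ is connected, locally finite and $\G$-invariant.

\begin{lemma}
The graph $X$ is median. The action on $X$ is essential, and every orbit of hyperplanes contains a facing triple.
\end{lemma}

\begin{proof}
Take three points $(i_r,j_r,\varphi_r)$ of $X$, and let $((i,\varphi_-),(j,\varphi_+),\varphi)$ be their median in the product. In $T_+$, the median of three vertices is an ancestor of at least two of them. So for at least two indices $r$ we have $j_r\leq j$ and $\varphi_r=\varphi_+$ on $(j,\infty)$. It follows that $\varphi=\varphi_+$ on $(j,\infty)$. Likewise $i_r\geq i$ for at least two indices, and $\varphi=\varphi_-$ on $(-\infty,i)$. Some index has both properties, so $i\leq j$. Thus $X$ is closed under medians.

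A connected subgraph of a median graph which is induced and closed under medians is isometrically embedded and median. So the half-spaces of $X$ are preimages of half-spaces of $T_-$, $T_+$ and $Y$. The three projections are equivariant and onto. In each factor, every half-space strictly contains one of its translates, and every orbit of hyperplanes contains a facing triple. These properties pass to $X$.
\end{proof}

\subsection{The Measure}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $\mu=\frac12(\mu_1+\mu_2)$, with $\mu_1$ and $\mu_2$ as follows. The support of $\mu_1$ consists of the shifts by $\pm1$ and the four generators of the copy of $F_2$ at $0$, and the shift by $+1$ has more mass than the shift by $-1$. The measure $\mu_2$ is the law of the element of $\Phi$ which equals $s^{\epsilon}$ on $[-R,R]$ and is trivial elsewhere. Here $\epsilon$ is a fair sign, independent of $R$, and $\Ps(R\geq r)=1/r$ for integers $r\geq1$. This element has word length $O(R)$. So $\mu$ is admissible and has finite moments of all orders less than $1$.

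Write $Z_n=(\varphi_n,p_n)$. Almost surely $p_n\to+\infty$. After the last visit of $p_n$ to $0$, the value $\varphi_n(0)$ changes exactly at the $\mu_2$-steps with $R\geq|p_{n-1}|$. There are infinitely many of these, since $|p_{n-1}|\leq n$ and the independent events that step $n$ is a $\mu_2$-step with $R\geq n$ have probabilities $1/(2n)$. Condition on everything except the signs $\epsilon$. We see that $\varphi_n(0)$ eventually performs a simple random walk along a coset of $\langle s\rangle$. So it crosses some edge of the Cayley tree infinitely often.

Take as base points the trivial map in $Y$ and a point above it in $X$. In both complexes the walk almost surely fails to settle on the hyperplane given by this edge.
\end{proof}

\end{document}
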